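\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bff}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wvarphi}{{\widetilde{\varphi}}}
\newcommand{\lat}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\title[Real curves on $\bff_2$ and $\bff_3$]
{Real anti-bicanonical curves on $\bff_2$ and $\bff_3$
and odd 2-elementary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Nikulin and Saito proved that the moduli of real non-singular curves in
$|-2K_{\bff_3}|$ and $|-2K_{\bff_2}|$ have 51 and 108 connected
components, and labelled the components by five homological invariants.
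We give a simpler proof of both theorems, including the lists of
invariants. Once odd lattices are allowed, a component is just a pair of
hyperbolic 2-elementary lattices of total rank 19, and such lattices are
classified by a short induction. Neither $p$-adic lattices nor genus
theory are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The main results of Nikulin and Saito in \cite{NS07}, Theorems 1 and 13,
enumerate the connected components of moduli of real non-singular curves
in $|-2K_{\bff_m}|$ for $m=3$ and $m=2$. We reprove them as Theorems
\ref{thF3} and \ref{thF2} below.

Periods of K3 surfaces turn the problem into the classification of triplets
$(L,\varphi,h)$, where $L$ is an even unimodular lattice of signature
$(2,18)$, $\varphi$ is an involution, and $h$ is an anti-invariant vector of
square $-2$ or $-4$. This reduction is taken from \cite{NS07}, and its
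method goes back to \cite[Sect.~3.10]{Nik79} and \cite{NS05}.
In Sect.~\ref{secRed} we carry it out for both values of $m$ at once,
without the general theory of \cite{NS05}.

The main simplification is in the arithmetic. In \cite{NS07} the genera of
triplets are read off from the general classification of polarized
involutions \cite[Theorem 3.4.3]{Nik79}, which gives fifteen conditions for
each $m$. Uniqueness in the genus is a separate matter. It uses
\cite[Theorem 3.3.1]{Nik79}, further results of \cite{NS05}, and individual
checks in small rank. Those checks can now be replaced by a general statement
of Josi \cite[Proposition 4.7]{Josi}, but the genera still have to be
classified. The later paper \cite{Saito} quotes the enumeration for $\bff_3$
from \cite{NS07}, and we know of no other proof of either theorem.

Here all of this is replaced by the classification of hyperbolic
2-elementary lattices, even and odd, with no polarization. We prove it in
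Sect.~\ref{secLat} by passing to overlattices of index two. The only
arithmetic theorems quoted are the classification of indefinite unimodular
lattices, Wall's theorem on orbits of vectors in them, and Milgram's formula.
The statements of Sect.~\ref{secLat} are not claimed as new: for even
lattices they are \cite[Theorems 3.6.2 and 3.6.3]{Nik79}, and for odd ones
compare \cite[Sect.~1.16]{Nik79} and \cite[Ch.~15]{CS}. The gain is that,
taken together, they have an elementary proof.

The case of $\bff_3$ (Sect.~\ref{secF3}) then follows by gluing two even
lattices. In the case of $\bff_2$ (Sect.~\ref{secF2}) the lattice $h^\perp$
has discriminant group $\bz/4$; it is the member $U^2\oplus D_{15}$ of the
series studied in \cite{LO}. We replace it by its odd unimodular overlattice,
and the vector $h$ disappears from the problem. The idea of such a replacement
is due to Allcock \cite{Allcock}, who used it for complex Enriques surfaces.
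Involutions of odd unimodular lattices also play a central role in the work
of Finashin and Kharlamov \cite{FK} on real cubic fourfolds.

\section{Connected components of moduli and integral polarized involutions}
\label{secRed}

We use the following theorems on K3 surfaces (\cite{PS71}, \cite{Kul};
see \cite{Huy} for these and for standard facts on elliptic pencils).
\emph{Global Torelli:} a Hodge isometry taking an ample class to an ample class
is induced by a unique isomorphism. \emph{Surjectivity:} every $\omega$ with
$\omega^2=0$ and $\omega\cdot\bar\omega>0$ is the period of a marked K3
surface. \emph{Local Torelli:} the period map identifies the base of the
universal deformation with an open subset of the period domain.
A \emph{root} is a vector of square $-2$, and $s_v$ is the reflection in $v$.
The Weyl group of a K3 surface $X$ is generated by the reflections in the
roots of $\Pic X$.

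\subsection{Reduction to real elliptic K3 surfaces}\label{ssEll}

Let $s$ be the exceptional section of $\bff_m$ and $c$ a fibre. Let
$A\in|-2K_{\bff_m}|$ be non-singular; for $m=3$ this means, as in \cite{NS07},
that $A=s+A_1$ with $A_1$ non-singular. For $m=2$ put $Y=\bff_2$. For $m=3$
let $Y$ be the blow-up of $\bff_3$ at $s\cap A_1$, with exceptional curve $e$,
and let $f$ be the strict transform of the fibre through this point.
The double covering $\pi:X\to Y$ branched along the strict transform of $A$ is
a K3 surface. It has a covering involution $\tau$ and an elliptic pencil of
class $C=\pi^*c$. Define a section $O$ and classes $F$, $h$ by
\begin{equation}\label{eqframe}
\begin{array}{llll}
m=3:& O=\pi^{-1}(s),\ \ F=\pi^*f,& h=F,& h^2=-2;\\
m=2:& F=\pi^*s=O+O',& h=2C+O-O',& h^2=-4.
\end{array}
\end{equation}
For $m=2$ the sections $O$, $O'$ are disjoint and are exchanged by $\tau$,
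so their order does not matter up to isomorphism.
The classes $C$, $O$ span a hyperbolic plane $U$. Its orthogonal complement
$L$ in $H^2(X;\bz)$ is even unimodular of signature $(2,18)$. We have
$h\in L$ and $h\equiv F \bmod 2$.

For any elliptic pencil $C$ with a section $O$, the lattice $L\cap\Pic X$ is
negative definite, and the fibre components $D$ disjoint from $O$ are the
simple roots of its root system. Given $h\in L\cap\Pic X$ of square $-2$ or
$-4$, we call $(C,O,h)$ a \emph{frame} if
\begin{itemize}
\item[(a)] $h\cdot D<0$ for every such component $D$;
\item[(b)] $h\cdot\rho$ is odd for every root $\rho\ne\pm h$ of $L\cap\Pic X$.
\end{itemize}

\begin{lemma}\label{lemframe}
{\rm(i)} The classes \eqref{eqframe} form a frame, and every framed K3 surface
comes in this way from a canonically determined pair $(\bff_m,A)$.

{\rm(ii)} If $C,O,h\in\Pic X$ have the intersection numbers of a frame and
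satisfy {\rm(b)}, then, up to a common sign, an element of the Weyl group
takes them to a frame.
\end{lemma}

\begin{proof}
We shall use twice that a root $Z\in\Pic X$ with $Z\cdot C=1$ which is
non-negative on all fibre components is a section. Indeed, by Riemann--Roch
$Z=S+T$ with $S$ a section and $T\ge0$ vertical. The equality $Z^2=-2$ reads
$S\cdot T+Z\cdot T=0$, so both terms vanish and $T^2=0$. Then $T$ is a
multiple of $C$, and $S\cdot T=0$ gives $T=0$.

(i) For $m=2$ a reducible fibre of $X$ has two components exchanged by $\tau$.
The component $D$ missing $O$ meets $O'$, so $h\cdot D=-1$. For $m=3$ a smooth
fibre of $Y$ meets the branch curve transversally at a point of $s$, so its
preimage is irreducible. Thus the simple roots are the components of $F$:
either $F$ itself, or two curves meeting once. This gives (a) and (b).

Conversely, take a frame. Since $|h\cdot\rho|\le2$ by Cauchy--Schwarz, every
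simple root $D\ne h$ has $h\cdot D=-1$.

Let $h^2=-2$. By (a), $h$ is a positive root, so it is a simple root or a sum
of two. There is no further simple root, since it would meet $h$
non-negatively. So there is exactly one reducible fibre, of type
$\widetilde{\mathbb A}_1$ or $\widetilde{\mathbb A}_2$. The Weierstrass model
is then a double covering of $\bff_4$ whose branch curve has one node or cusp.
Blowing up this point gives $Y$, with exceptional curve $f$. Contracting the
strict transform $e$ of its fibre gives $(\bff_3,A)$.

Let $h^2=-4$. Two simple roots cannot meet, as their sum would violate (b).
So the components of a reducible fibre are $D$ and $C-D$. The root
$O'=2C+O-h$ has products $1,1,0,0$ with $C,D,C-D,O$. Hence it is a section
disjoint from $O$, and $O+O'$ is positive on every fibre component. This
divisor of fibre degree two presents $X$ as a finite double covering of a
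$\bp^1$-bundle over $\bp^1$, and it is the preimage of a section of square
$-2$. So the bundle is $\bff_2$. The branch curve is non-singular and
anti-bicanonical because $X$ is a K3 surface.

(ii) A sign and reflections make the primitive isotropic class $C$ nef, and
then it defines an elliptic pencil. While $O$ is negative on some fibre
component, reflect in that component. This fixes $C$ and lowers the degree of
the effective class $O$, so it ends with $O$ a section. By (b) no root of
$L\cap\Pic X$ is orthogonal to $h$, so reflections in these roots achieve (a).
\end{proof}

A real structure on $(\bff_m,A)$ has two anti-holomorphic lifts to $X$,
$\varphi$ and $\wvarphi=\tau\varphi$, called \emph{related}. They commute with
$\tau$, and their common square is $1$ or $\tau$. For $m=2$ we let $\varphi$
be the lift preserving $O$; then $\varphi^2=1$. For $m=3$ the point
$s\cap A_1$ is real, so $Y$ has real points off the branch curve, and again
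$\varphi^2=1$. A real curve with a choice of lift is called a \emph{positive
curve}. A \emph{real framed surface} is a framed K3 surface with an
anti-holomorphic involution $\varphi$ acting as $-1$ on $C,O,h$.
By Lemma \ref{lemframe}(i), real framed surfaces have the same moduli as real
curves for $m=2$, and as positive real curves for $m=3$. Curves are always
taken up to real automorphisms of $\bff_m$, and all real structures on
$\bff_m$ are allowed.

\subsection{Reduction to integral polarized involutions}

A \emph{triplet} $(L,\varphi,h)$ consists of an even unimodular lattice $L$ of
signature $(2,18)$, an involution $\varphi$ whose eigenlattices $L^\varphi$
(for $+1$) and $L_\varphi$ (for $-1$) each have one positive square, and a
vector $h\in L_\varphi$ of square $-2$ or $-4$. A real framed surface gives a
triplet, because its holomorphic 2-form can be scaled so that
$\varphi\omega=\bar\omega$.

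\begin{theorem}\label{thper}
This gives a bijection between the connected components of moduli of real
framed surfaces and the isomorphism classes of triplets.
\end{theorem}

\begin{proof}
The triplet is locally constant in families, so fix one. Let $V^\pm$ be the
eigenspaces of $\varphi$ in $V=h^\perp\subset L\otimes\br$, and put
\[
\Omega=\{\omega_++i\omega_-:\ \omega_\pm\in V^\pm,\ \omega_\pm^2=1\}.
\]
Call a root $\rho\ne\pm h$ of $L$ \emph{forbidden} if $h\cdot\rho$ is even.
The sets $\rho^\perp$ form a locally finite family in $\Omega$; let
$\Omega^\circ$ be the complement of those with $\rho$ forbidden. Let $G$ be the
group of isometries of $L$ which commute with $\varphi$ and preserve
$\{\pm h\}$. A real framed surface with the given triplet has a period in
$\Omega^\circ/G$.

\emph{The period map is bijective.} By surjectivity and Lemma
\ref{lemframe}(ii), each $\omega\in\Omega^\circ$ is the period of a framed
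surface marked by $U\oplus L$. The class $3C+O$ is nef and big and vanishes
only on the curves $D$. So by (a) the class $\kappa=3C+O-\varepsilon h$ is
ample for small $\varepsilon>0$. Extend $\varphi$ by $-1$ on $U$. Then
$\varphi\kappa=-\kappa$ and $\varphi\omega=\bar\omega$, and Global Torelli,
applied to $X$ and its conjugate, realizes $\varphi$ by a unique
anti-holomorphic involution. The same theorem, with the same $\kappa$, shows
that $\pm\omega$ determines the real framed surface.

\emph{It is a homeomorphism.} Only continuity of the inverse needs proof. Take
the part of the universal deformation of $X$ where $C,O,h$ stay algebraic, with
a small base $B$. Both $\tau$ and $\varphi$ extend to it. By Local Torelli,
$\tau$ acts trivially on $B$, and $B^\varphi$ is a neighbourhood of $\omega$ in
$\Omega$. The pencil and the section persist, since their line bundles have
$H^1=0$. The class $\kappa$ stays ample, which gives (a), and (b) is an open
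condition. So all fibres are framed, and their quotients by $\tau$ are
isomorphic to $Y$. A smooth proper family with isomorphic fibres is locally
trivial \cite{FG}. Thus the isomorphisms of these quotients with $Y$ form a
bundle over $B$, with a real structure and a real point over $\omega$. A real
local section of it turns the branch curves over $B^\varphi$ into a continuous
family of real curves on $Y$.

\emph{The space $\Omega^\circ/G$ is connected} (and clearly non-empty).
The four components of $\Omega$ are products of two hyperbolic spaces, and
$\{\pm1,\pm\varphi\}\subset G$ permutes them transitively. Let $\rho$ be a
forbidden root with $\rho^\perp\ne\emptyset$, and let $v$ be its projection to
$V$. Unless $v$ lies in $V^+$ or $V^-$, the set $\rho^\perp$ has codimension
two and does not disconnect. If it does lie there, then $G$ contains the
reflection of $\Omega$ in the wall $\rho^\perp$. Indeed, $\rho$ and $h$ span a
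negative definite lattice, so either $h\cdot\rho=0$, or $h^2=-4$ and
$h\cdot\rho=\pm2$. In the first case take $s_\rho$. In the second,
$\rho'=\rho\pm h$ is a root orthogonal to $\rho$, and we take
$s_\rho s_{\rho'}=s_vs_h$. So adjacent chambers are equivalent under $G$.
\end{proof}

The invariants of a triplet used in \cite{NS07} are
\begin{equation}\label{eqinv}
(r,a,\delta_\varphi;\delta_F,\delta_{\varphi F}).
\end{equation}
Here $r=\rk L^\varphi$ and $(L^\varphi)^*/L^\varphi\cong(\bz/2)^a$. Each
$\delta$ is $0$ or $1$, and
\begin{align*}
\delta_\varphi=0&\iff z\cdot\varphi z\equiv0\bmod2\quad\text{for all }z\in L,\\
\delta_F=0&\iff z\cdot h\equiv0\bmod2\quad\text{for all }z\in L_\varphi,\\
\delta_{\varphi F}=0&\iff z\cdot\varphi z\equiv z\cdot h\bmod2
\quad\text{for all }z\in L.
\end{align*}
Using $H^2(X;\bz)$ and $F$ in place of $L$ and $h$ gives the same numbers.
Since $L$ is unimodular, the projections $z\mapsto z^\pm=(z\pm\varphi z)/2$ map
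$L$ onto $(L^\varphi)^*$ and $(L_\varphi)^*$. We note that
\begin{equation}\label{eqbasic}
\begin{gathered}
z\cdot\varphi z\equiv2(z^+)^2\bmod 2,\\
\delta_F=0\iff h\in(1-\varphi)L,\qquad
\delta_F=1\ \Longrightarrow\ \delta_{\varphi F}=1.
\end{gathered}
\end{equation}

\section{Hyperbolic 2-elementary lattices, even and odd}\label{secLat}

\subsection{Enumeration of the invariants}\label{ssEx}

An integral lattice $M$ of rank $n\ge1$ is \emph{hyperbolic} if its signature
is $(1,n-1)$, and \emph{2-elementary} if $\cA_M=M^*/M\cong(\bz/2)^a$. The group
$\cA_M$ carries the form $b(x,y)=x\cdot y\bmod\bz$ and, if $M$ is even, the form
$q(x)=x^2\bmod2\bz$. We use the same letter for a vector of $M^*$ and its class.
Put $\delta=0$ if the linear function $b(x,x)$ vanishes, and $\delta=1$
otherwise. We call $(n,a,\delta)$ the \emph{invariants} of $M$. By
\eqref{eqbasic}, those of $L^\varphi$ are $(r,a,\delta_\varphi)$.

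The form $b$ has an orthogonal basis $x_1,\dots,x_a$ if $\delta=1$, and a
symplectic basis if $\delta=0$. So it is determined by $(a,\delta)$. For even
$M$ let $\sigma\in\bz/8$ be the sum of the signs in $q(x_i)=\pm\frac12$ if
$\delta=1$, and four times the Arf invariant of $q$ if $\delta=0$. Milgram's
formula \cite[Appendix 4]{MH} says that $\sigma$ is the signature modulo $8$;
for hyperbolic $M$,
\begin{equation}\label{eqmil}
\sigma\equiv2-n\bmod8.
\end{equation}
The numbers $(a,\delta,\sigma)$ determine $q$. For $\delta=0$ this is Arf's
classification. For $\delta=1$, four equal signs can be reversed by replacing
each of the four basis vectors by the sum of the other three.

Let $d(n)$ be the distance from $n-2$ to $8\bz$. Let $\cE$ be the set of
$(n,a,\delta)$ such that $a\equiv n\bmod2$ and
\begin{equation}\label{eqE}
\begin{array}{ll}
\max\{1,d(n)\}\le a\le n&\text{if }\delta=1,\\[2pt]
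n\equiv2\bmod4,\quad d(n)/2\le a\le n-d(n)/2\quad&\text{if }\delta=0.
\end{array}
\end{equation}
As usual, $M(2)$ is $M$ with the form doubled,
$I_{p,p'}=\lat1^p\oplus\lat{-1}^{p'}$, and root lattices are negative definite.

\begin{lemma}\label{lemex}
An even hyperbolic 2-elementary lattice with invariants $(n,a,\delta)$ exists
if and only if $(n,a,\delta)\in\cE$. An odd one exists if and only if either
$\delta=1$ and $1\le a<n$, or $\delta=0$ and $(n,n-a,1)\in\cE$. In the odd case
the invariants are realized by a lattice of one of the forms
\begin{equation}\label{eqmodels}
I_{1,n-1},\qquad \lat2\oplus\lat{-2}^{a-1}\oplus\lat{-1}^{n-a},\qquad
U(2)\oplus W,
\end{equation}
according as $a=0$, or $\delta=1$, or $\delta=0<a$.
\end{lemma}

\begin{proof}
The lattice $M^\sharp=M^*(2)$ is 2-elementary with $a(M^\sharp)=n-a$. It is even
exactly when $\delta(M)=0$, and $M^{\sharp\sharp}\cong M$.

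For even $M$, \eqref{eqmil} gives the congruences and the lower bounds in
\eqref{eqE}. The upper bound for $\delta=0$ is the lower bound for $M^\sharp$.

For existence we look for $M=U\oplus W$. Start with the lattice $W$ of rank
$n-2$ which is a sum of copies of $E_8$ and one of
\[
0,\quad A_1,\quad A_1^2,\quad A_1^3,\quad D_4,\quad D_4\oplus A_1,\quad
D_6,\quad E_7.
\]
It has the least $a$ allowed by \eqref{eqE}, with $\delta=0$ when
$n\equiv2\bmod4$. For any even 2-elementary $W$ and $u\in W\setminus2W^*$, the
sublattice $\{z\in W:z\cdot u\text{ even}\}$ has dual $W^*+\bz u/2$. So it is
2-elementary, with $a$ larger by two, and it has $\delta=0$ exactly when
$\delta(W)=0$ and $4\mid u^2$. If $\delta(W)=0$, then $u^2/2\bmod2$ is a
non-degenerate quadratic form on $W/2W^*$. It takes the value $1$ in dimension
$\ge2$, and has a non-trivial zero in dimension $\ge4$. Repeating this step, we
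realize all elements of $\cE$ with $\delta=1$, $a<n$, and all with $\delta=0$,
$a\le n/2$. The others are realized by $I_{1,n-1}(2)$ and by applying $\sharp$.

The odd lattices with $\delta=0$ are the $M^\sharp$ with $M$ even and
$\delta(M)=1$, and $U^\sharp=U(2)$. For odd lattices with $\delta=1$ it remains
to note that $a=n$ forces $M=2M^*$ to be even.
\end{proof}

\subsection{Uniqueness and lifting of isometries}

We quote two facts on unimodular lattices. An indefinite one is determined by
its signature and parity \cite[Ch.~II]{MH}. If it has at least two positive and
two negative squares, its isometry group is transitive on primitive vectors of
given square and given type, characteristic or not \cite{Wall}. Here $v$ is
characteristic if $v\cdot z\equiv z^2\bmod2$ for all $z$.

Let $e_1,e_2$ be a basis of $U$ with $e_i^2=0$ and $e_1\cdot e_2=1$.

\begin{lemma}\label{lemmod2}
Let $u,z\in M=U\oplus W$ have even squares and odd product. Then an isometry
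acting trivially on $\cA_M$ takes $u$ to a vector congruent to
$(u^2/2)e_1+e_2$ modulo $2M$.
\end{lemma}

\begin{proof}
For $w\in W$ of even square, the Eichler transformation
\[
T_w:\quad e_1\mapsto e_1,\quad e_2\mapsto e_2+w-\tfrac{w^2}{2}e_1,\quad
y\mapsto y-(y\cdot w)e_1\quad(y\in W)
\]
acts trivially on $\cA_M$. Write $u=\alpha e_1+\beta e_2+w$. If $\alpha,\beta$
are both even, then $T_{z'}$ makes $\alpha$ odd, where $z'$ is the component of
$z$ in $W$. Exchanging $e_1$ and $e_2$ if needed, we may assume that $\beta$ is
odd. Then $T_wu\equiv\alpha'e_1+e_2\bmod2M$ for some $\alpha'$, and
$2\alpha'\equiv u^2\bmod4$.
\end{proof}

\begin{theorem}\label{thlat}
Let $M,M'$ be hyperbolic 2-elementary lattices of the same rank and parity.
Every isomorphism $\gamma:\cA_M\to\cA_{M'}$ which preserves $b$, and also $q$
in the even case, is induced by an isometry $M\to M'$. In particular, $M$ is
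determined by its parity and invariants.
\end{theorem}

\begin{proof}
We use induction on $a$. For $a\le1$ we only need $M\cong M'$, and for $a=0$
this is known. Let $a=1$. If $n=1$, then $M=\lat2$. If $n=2$, reduction of
binary forms gives a vector of square $\pm1$, so
$M\cong\lat1\oplus\lat{-2}\cong\lat{-1}\oplus\lat2$. If $n\ge3$, take $v$ with
$v^2=2$ and the unimodular overlattice $\Gamma$ of $M\oplus\bz v$, of signature
$(2,n-1)$. If $M$ is odd, then $\Gamma$ is odd and $v$ is not characteristic.
If $M$ is even, then either $q$ takes the value $-\frac12$ and $\Gamma$ is even,
or it takes the value $\frac12$, $\Gamma$ is odd and $v$ is characteristic.
The two quoted facts determine $(\Gamma,v)$, and hence $M=v^\perp$.

Let $a\ge2$. A non-zero $x\in\cA_M$ with $b(x,x)=0$ gives an integral overlattice
$M_1=M+\bz x$ with $\cA_{M_1}=x^\perp/\lat x$.

\emph{Step 1. We can choose $x$ so that one of the following holds:}
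\begin{itemize}
\item[(A)] $M$ is even and $M_1$ is odd;
\item[(B)] $M_1$ has the parity of $M$, and $M_1\cong U\oplus W$.
\end{itemize}
Let $M$ be even. If $q(x)=1$ for some $x$, we get (A). Otherwise $q$ vanishes on
the subgroup $\{x:b(x,x)=0\}$, which has index at most two. This subgroup is then
totally isotropic, so $a-1\le a/2$ and $a=2$. Hence $M_1$ is even unimodular, and
we get (B). Let $M$ be odd. The lattice \eqref{eqmodels} with the invariants of
$M$ has the form $U(2)\oplus W$ or $\lat2\oplus\lat{-2}\oplus W$. Take any
$x\ne0$ if $\delta=0$, and $x=x_1+x_2$ if $\delta=1$. Then $M_1$ and $U\oplus W$
are odd and have the same invariants, so (B) holds by induction.

\emph{Step 2. We can assume that $M=M'$ and that $\gamma$ fixes $x^\perp$
pointwise.}
By induction, identify $M'+\bz\gamma(x)$ with $M_1$ so that $\gamma$ induces the
identity on $\cA_{M_1}$. Once we know that $M=M'$, this means that $\gamma x=x$
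and $\gamma z\in\{z,z+x\}$ for $z\in x^\perp$.

In case (A), both $M$ and $M'$ are the even sublattice of $M_1$. For
$z\in x^\perp$ we have $q(z+x)=q(z)+1$, so $\gamma z=z$.

In case (B), choose $y\in M^*$ with $b(x,y)=\frac12$, and $y'\in M'^*$
representing $\gamma y$. Put $u=2y$ and $u'=2y'$. Then $M$ and $M'$ consist of
the vectors of $M_1$ having even product with $u$ and $u'$ respectively. The
squares of $u,u'$ are even and congruent modulo $4$. Both $M_1\setminus M$ and
$M_1\setminus M'$ contain vectors of even square, because all three lattices have
the same parity. By Lemma \ref{lemmod2} we can change the embeddings of $M$ and
$M'$ in $M_1$ so that
\begin{equation}\label{equ}
u\equiv u'\equiv(u^2/2)e_1+e_2\bmod2M_1.
\end{equation}
Then $M=M'$ and $\gamma y\in\{y,y+x\}$. For $z\in x^\perp$, the equality
$b(\gamma z,\gamma y)=b(z,y)$ excludes $\gamma z=z+x$.

\emph{Step 3.} Now $\gamma z-z$ is orthogonal to $x^\perp$ for every $z$. So
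$\gamma$ is the identity or the transvection $z\mapsto z+2b(z,x)x$. If $M_1$ is
even, the transvection does not preserve $q$. If $M_1$ is odd, it is induced by
the reflection in any $v\in M_1\setminus M$ with $v^2=\pm1$; this reflection
preserves $M$ since $2v\in M$. It remains to find $v$. In case (A), $M_1$ is one
of the lattices \eqref{eqmodels} by induction. Each of them has a vector of
square $\pm1$, because $U(2)$ represents all multiples of $4$, and this vector is
not in the even lattice $M$. In case (B), take $w\in W$ of odd square and
$v=e_1+2je_2+w$ with $4j+w^2=\pm1$. By \eqref{equ}, $v\cdot u$ is odd.
\end{proof}

We apply Theorem \ref{thlat} through the usual gluing. The unimodular
overlattices of $P\oplus N$ in which $P$ and $N$ are primitive correspond to the
graphs of isomorphisms $\cA_P\to\cA_N$ changing the sign of $b$. For even $P,N$,
the even overlattices correspond to those changing the sign of $q$. If the
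discriminant groups are 2-elementary, changing the sign of an orthogonal summand
of $P\oplus N$ preserves the overlattice.

\section{Connected components of moduli for $\bff_3$}\label{secF3}

\subsection{Involutions of type $(3,1,1)$}\label{ss311}

By the proof of Lemma \ref{lemframe}, a framed surface with $h^2=-2$ is the same
as an elliptic K3 surface with a section and exactly one reducible fibre, of type
$\widetilde{\mathbb A}_1$ or $\widetilde{\mathbb A}_2$. It is also the same as a
K3 surface with a non-symplectic involution $\tau$ of type $(3,1,1)$, that is,
one whose invariant lattice $S$ has these invariants.

Indeed, a frame gives $S=U\oplus\bz h$. It can be recovered from $Y=X/\tau$, since
$s,e,f$ are the only negative curves on this toric surface. Conversely, let $\tau$
have type $(3,1,1)$. Then $S\cong U\oplus\lat{-2}$ by Theorem \ref{thlat}. As $S$
contains an ample class, no root of $\Pic X$ is orthogonal to it, which is
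condition (b). By Lemma \ref{lemframe}(ii), $X$ has a frame whose involution
$\tau'$ acts on cohomology as $w\tau w^{-1}$, with $w$ in the Weyl group. Then
$\tau'\tau^{-1}$ lies in the Weyl group and preserves the ample cone, so
$\tau'=\tau$.

\subsection{Enumeration of the components}

Let $h^2=-2$. On $L$, the involution $\tau$ fixes $h$ and is $-1$ on $h^\perp$, so
\begin{equation}\label{eqrel}
\wvarphi z=-\varphi z+(z\cdot h)h .
\end{equation}
Exactly one of $\varphi,\wvarphi$ has $\delta_F=1$. For if $\delta_F(\varphi)=1$,
take $z\in L_\varphi$ with $z\cdot h=-1$; then $h=z-\wvarphi z$, and
$\delta_F(\wvarphi)=0$ by \eqref{eqbasic}. If $\delta_F(\varphi)=0$, write
$h=z-\varphi z$; then $z\cdot h=-1$ and $\wvarphi z=-z$, so
$\delta_F(\wvarphi)=1$. Formula \eqref{eqrel} also gives
$\delta_{\wvarphi F}=\delta_\varphi$.

So let $\delta_F(\varphi)=1$, and put $P=L^\varphi$, $N=L^\wvarphi$. The
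sublattice $P\oplus\bz h$ is primitive. Indeed, if $p+\lambda h\in L$ with
$p\in P\otimes\bq$, then pairing with the vector $z\in L_\varphi$ above gives
$\lambda\in\bz$. Its orthogonal complement is $N$. Hence $N$ has invariants
$(19-r,a+1,1)$, and $r+a\le18$. By Theorem \ref{thlat}, the numbers
$(r,a,\delta_\varphi)$ determine $P$, $N$, and the gluing up to an isometry of
$N$. So they determine the triplet.

Conversely, let $P$ be even with invariants $(r,a,\delta)\in\cE$ and $r+a\le18$.
The negative of the form $q$ of $P\oplus\bz h$ has $a+1$ generators, $\delta=1$
and $\sigma\equiv r-1\equiv2-(19-r)$. Hence $a+1\ge d(19-r)$, so
$(19-r,a+1,1)\in\cE$, and the even lattice $N$ with these invariants has this
form $q$. Glue $N$ to $P\oplus\bz h$, and let $\varphi$ be $1$ on $P$ and $-1$ on
$\bz h\oplus N$. Some vector of the resulting lattice $L$ projects to
$h/2\in(P\oplus\bz h)^*$, so $\delta_F=1$.

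We count the elements of $\cE$ with $r+a\le18$. For $\delta=1$ there are
$9+8+\dots+1=45$ pairs $(r,a)$ of equal parity with $1\le a\le\min\{r,18-r\}$. The
bound $a\ge d(r)$ removes $(5,1)$, $(7,1)$, $(13,1)$, $(15,1)$, $(6,2)$, $(14,2)$,
leaving $39$. For $\delta=0$ the values $r=2,6,10,14,18$ give $2+2+5+2+1=12$.
With Theorem \ref{thper}, this proves the first main result.

\begin{theorem}[{\cite[Theorem 1]{NS07}}]\label{thF3}
The moduli space of positive real non-singular curves in $|-2K_{\bff_3}|$ has
$102$ connected components. The same holds for real K3 surfaces with a
non-symplectic involution of type $(3,1,1)$, and for the real elliptic K3 surfaces
of Sect.~\ref{ss311}. The invariants \eqref{eqinv} distinguish the components.
Their values form the related pairs
\[
(r,a,\delta;\,1,1),\qquad(19-r,\,a+1,\,1;\,0,\delta),
\]
where $(r,a,\delta)\in\cE$ and $r+a\le18$. These $51$ pairs correspond bijectively
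to the connected components of moduli of real non-singular curves in
$|-2K_{\bff_3}|$.
\end{theorem}

These two families of values are those plotted in Figures 2 and 1 of \cite{NS07}.

\section{Connected components of moduli for $\bff_2$}\label{secF2}

A non-symplectic involution of type $(2,2,0)$ is called \emph{degenerate} if its
quotient, a rational surface of Picard number two, is $\bff_2$. So real K3 surfaces
with such an involution are the same as positive real curves on $\bff_2$. Related
lifts lie in different components, since only one of them preserves $O$. It
remains to classify triplets with $h^2=-4$.

\subsection{Reduction to involutions of $I_{2,17}$}

The vector $h$ is primitive, since $L$ is even. Put $\eta=h/2$ and
$L_0=\{z\in L:z\cdot h\text{ even}\}$. The Kneser neighbour $L_0+\bz\eta$ of $L$ is
unimodular, and $\eta^2=-1$. Therefore
\[
L_0+\bz\eta=\Lambda\oplus\bz\eta,\qquad\Lambda\cong I_{2,17}.
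\]
The even sublattice of $\Lambda\oplus\bz\eta$ is $L_0$. Since $L_0^*/L_0$ has order
four, the only other unimodular overlattices of $L_0$ are $L$ and $s_\eta L$. These
two differ, because $s_\eta z=z+(z\cdot h)\eta$. Now let $g:\Lambda\to\Lambda'$ be an
isometry between the lattices attached to $(L,h)$ and $(L',h')$. It follows that
exactly one of $\pm g$ extends to an isometry $L\to L'$ with $h\mapsto h'$, and the
other extends with $h\mapsto-h'$.

Thus isomorphism classes of triplets correspond to conjugacy classes of pairs
$\{\psi,-\psi\}$ of involutions of $I_{2,17}$ with hyperbolic eigenlattices.

These eigenlattices are 2-elementary and have isomorphic forms $b$. So their
invariants are $(n,k,\delta)$ and $(19-n,k,\delta)$. Let $P$ be the one whose rank
$n$ is congruent to $k$ modulo $2$, and let $N$ be the other. Then $N$ is odd by
Lemma \ref{lemex}. By Theorem \ref{thlat}, every automorphism of $(\cA_N,b)$ lifts to
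$N$, so $P$ and $N$ determine $\{\pm\psi\}$ up to conjugacy. Conversely, any two
hyperbolic 2-elementary lattices with such invariants glue to a unimodular lattice of
signature $(2,17)$, which is $I_{2,17}$. We have proved the following.

\begin{lemma}\label{lempairs}
Isomorphism classes of triplets with $h^2=-4$ correspond bijectively to isomorphism
classes of pairs $(P,N)$ of hyperbolic 2-elementary lattices with invariants
$(n,k,\delta)$ and $(19-n,k,\delta)$, where $n\equiv k\bmod2$.
\end{lemma}

\subsection{Enumeration of the components}

We first express \eqref{eqinv} through $P$. The even sublattice of $\Lambda^\varphi$
is $L^\varphi$. The vectors of odd square in $\Lambda$ are the $\xi=z_0-\eta$ with
$z_0\in L$ and $z_0\cdot h=-2$. Such a $\xi$ is fixed by $\varphi$ exactly when
$h=z_0-\varphi z_0$, and this equation itself implies $z_0\cdot h=-2$. So by
\eqref{eqbasic}, $\Lambda^\varphi$ is odd exactly when $\delta_F=0$. Its discriminant
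group then has rank $a-2$, and otherwise rank $a$. Since $a\equiv r\bmod2$, we get
$P=\Lambda^\varphi$ and $n=r$.

If $P$ is even, the invariants \eqref{eqinv} are therefore $(n,k,\delta;1,1)$.

If $P$ is odd, then $\delta_F=0$, $a=k+2$ and $P=L^\varphi+\bz\xi$. On
$\cA_{L^\varphi}$ we have $q(\xi)=1$, and for $z\in L$
\[
z\cdot\varphi z\equiv2b(z^+,z^+),\qquad z\cdot h\equiv2b(z^+,\xi)\pmod2 ;
\]
the second congruence holds because $\xi+\eta\in L$. Since $\cA_P=\xi^\perp/\lat\xi$,
we have $\delta=0$ exactly when the linear function $b(x,x)$ is zero or equals
$b(x,\xi)$. These two alternatives mean $\delta_\varphi=0$ and $\delta_{\varphi F}=0$.
In the first, $r\equiv2\bmod4$ by \eqref{eqE}. In the second, $\xi$ is the sum of an
orthogonal basis, so $1=q(\xi)\equiv\sigma/2\bmod2$, and $r\equiv0\bmod4$ by
\eqref{eqmil}.

Hence the invariants \eqref{eqinv} carry the same information as the parity and
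invariants of $P$. By Theorem \ref{thlat} and Lemma \ref{lempairs}, they determine the
triplet. Lemma \ref{lemex} tells us which pairs $(P,N)$ exist. The odd lattice $N$
exists if and only if $k\le18-r$ when $\delta=1$, and if and only if
\begin{equation}\label{eqN}
k\le19-r-d(19-r)
\end{equation}
when $\delta=0$. There are three cases.

If $P$ is even, we get the $51$ elements of $\cE$ counted in Sect.~\ref{secF3}, except
for $(14,4,0)$, which alone violates \eqref{eqN}.

If $P$ is odd with $\delta=1$, the condition is $1\le k\le\min\{r-2,18-r\}$. This gives
$8+7+\dots+1=36$ pairs.

If $P$ is odd with $\delta=0$, then $r$ and $k$ are even, and the conditions are
\eqref{eqN} and $0\le k\le r-\max\{2,d(r)\}$. The largest value of $a=k+2$ is as follows.
\begin{equation}\label{eqtable}
\begin{array}{c|ccccccccc}
r&2&4&6&8&10&12&14&16&18\\ \hline
a_{\max}(r)&2&4&4&8&10&6&4&4&2
\end{array}
\end{equation}
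This gives $\frac12\sum a_{\max}(r)=22$ pairs. With Theorem \ref{thper}, we obtain the
second main result.

\begin{theorem}[{\cite[Theorem 13]{NS07}}]\label{thF2}
The moduli space of real non-singular curves in $|-2K_{\bff_2}|$ has $108$ connected
components. They correspond bijectively to the related pairs of components for positive
curves, or equivalently for real K3 surfaces with a degenerate non-symplectic involution
of type $(2,2,0)$. The invariants \eqref{eqinv} distinguish the components and take
exactly the following values:
\begin{itemize}
\item[(i)] $(r,a,\delta;1,1)$, where $(r,a,\delta)\in\cE\setminus\{(14,4,0)\}$ and
$r+a\le18$ {\rm(}$50$ values{\rm)};
\item[(ii)] $(r,a,1;0,1)$, where $a\equiv r\bmod2$ and $3\le a\le\min\{r,20-r\}$
{\rm(}$36$ values{\rm)};
\item[(iii)] $(r,a,0;0,1)$ for $r\equiv2\bmod4$ and $(r,a,1;0,0)$ for $r\equiv0\bmod4$,
where $a$ is even and $2\le a\le a_{\max}(r)$ as in \eqref{eqtable}
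{\rm(}$22$ values{\rm)}.
\end{itemize}
\end{theorem}

The values (i) are those of Figure 6 in \cite{NS07}, and (ii) and (iii) together are
those of Figure 5.

\end{document}
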